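# A $\Delta(27)\times SO(10)$ SUSY GUT of flavour without free phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a renormalisable $\Delta(27)\times SO(10)$ flavour sector in which all CP violation comes from the cube roots of unity in one flavon VEV. The flavons that couple to matter form a triangular matrix with real determinant, so the strong CP angle vanishes in the supersymmetric limit. In a decoupling limit of the messenger sector, the quark and lepton mass matrices depend on 14 real parameters and no continuous phase. The earlier $\Delta(27)\times SO(10)$ model needed 18 parameters, five of them phases, and its most economical successor needed 15. We solve the mass matrices analytically and find two solutions that describe all 19 measured observables, including the December 2026 oscillation data, without supersymmetric threshold corrections. They give a CKM phase of $66^\circ$ or $67^\circ$ and a leptonic phase of $213^\circ$ or $147^\circ$. Both have normal ordering, $m_1\approx3.3$ meV, $|m_{ee}|\approx5.6$ meV and $\sin^2\theta^l_{23}\approx0.50$.

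## 1 Introduction

A unified theory of flavour has three CP phases to account for: the large CKM phase, the leptonic oscillation phase, and the QCD angle $\bar\theta$, which is below $10^{-10}$. If CP is broken spontaneously together with a discrete family symmetry, all three could be properties of the vacuum.

Björkeroth, de Anda, de Medeiros Varzielas and King took a step in this direction [1]. They placed all matter in a $(3,\mathbf{16})$ of $\Delta(27)\times SO(10)$ and built the mass matrices from three flavons with the CSD3 alignment. The vacuum fixed the lepton phases. The quark sector, however, kept five free phases and had twelve parameters for ten observables, and $\bar\theta$ was not controlled. Two successors based on $S_4$ use 19 parameters with six free phases [2], and 15 parameters with two free phases [3]. Both fits include supersymmetric threshold corrections.

In this paper we remove the free phases altogether. We replace CSD3 by three elementary directions of $\Delta(27)$,

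$$
\bar\phi_1\propto(1,\omega,\omega),\qquad \bar\phi_2\propto(0,1,-\omega),\qquad \bar\phi_3\propto(0,0,1),\qquad \omega=e^{2\pi i/3}, \tag{1.1}
$$

with real prefactors, and let matter couple to nothing else. The up quarks, charged leptons and neutrinos then have the universal form of [1], a sum of three rank-one matrices. The down quarks receive two mixed terms from the Dimopoulos–Wilczek (DW) VEV. All coefficients are real, so the quark and lepton phases are both calculable, and $\bar\theta=0$.

Several ingredients are known:

- Geometrical CP violation in $\Delta(27)$ is due to Branco, Gérard and Grimus [4], and was applied to quarks in [5]. Group-theoretical phases were used in an $SU(5)$ model in [6].
- Universal rank-one structures in $SO(10)$ appear in [7].
- The $\Delta(27)$ texture-zero model of [8] has fewer parameters than ours, but it contains free phases and does not address $\bar\theta$.
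- Our argument for $\bar\theta=0$ is of the Nelson–Barr type [9], in the supersymmetric form of [10]; see also [11].
- A calculable CKM phase was combined with $\bar\theta=0$ in an $A_4$ model of quarks alone [12], and $\bar\theta=0$ was obtained in $SO(10)$ with general hermitian mass matrices in [13].

To our knowledge, no earlier $SO(10)$ model has both $\bar\theta=0$ and quark and lepton mixing without a free phase.

Section 2 derives the mass matrices and Section 3 the vacuum alignment. Section 4 treats GUT breaking and the strong CP angle. Section 5 compares the model with data, and Section 6 concludes.

## 2 A model based on $\Delta(27)\times SO(10)$ with geometrical phases

### 2.1 Yukawa superpotential and field content

The fields are listed in Table 1, where $a=1,2,3$. We impose CP, acting as complex conjugation in a basis with real Clebsch–Gordan coefficients, so all couplings are real.

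| Fields | $\Delta(27)$ | $SO(10)$ | Matter parity |
|---|---|---|---|
| $\Psi$ | $3$ | $16$ | $-$ |
| $\chi_a;\ \bar\chi_a$ | $1$ | $16;\ \overline{16}$ | $-$ |
| $T_a,\bar T_a,X_a,X'_a,R,R',U,\bar U$ | $1$ | $10$ | $-$ |
| $N_a$ | $1$ | $1$ | $-$ |
| $H;\ A;\ C;\ \bar C$ | $1$ | $10;\ 45;\ 16;\ \overline{16}$ | $+$ |
| $\bar\phi_a,\bar\sigma,\bar\rho;\ \sigma,\rho$ | $\bar3;\ 3$ | $1$ | $+$ |

*Table 1: Matter, messengers, Higgs fields and flavons.*

We need three properties of the Higgs sector, to which we return in Section 4.

1. $\langle A\rangle$ has the DW form [14]. It acts on the colour triplet and antitriplet of a $\mathbf{10}$ as $\pm v_A$ and annihilates the doublets. The VEVs of $C$ and $\bar C$ preserve $SU(5)$.
2. The light doublet $h_u$ lies in $H$. The light doublet $h_d$ has a component in $C$ and a component $\kappa$ in $H$.
3. All VEVs in this sector are real.

Suppressing most dimensionless couplings, the superpotential is $W_Y+W_{10}$, where

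$$
W_Y=\sum_a\Big[(\Psi\bar\phi_a)\bar\chi_a+M_a\bar\chi_a\chi_a+h_a\chi_a\chi_aH+\lambda_a\chi_a\bar CN_a+\tfrac12M^N_aN_a^2+\chi_aCT_a\Big], \tag{2.1}
$$

$$
\begin{aligned}
W_{10}={}&\sum_a\Big[M^T_aT_a\bar T_a+m_a\bar T_aX_a+\tfrac12M^X_aX_a^2+X_aAX'_a+\tfrac12M'_aX_a'^2\Big]\\
&+\bar T_1AR+\bar T_2AR'+M_RRR'+m_U\bar T_2U+M_UU\bar U+\bar UA\bar T_3 .
\end{aligned} \tag{2.2}
$$

Each mass stands for the real VEV of its own singlet. We take these VEVs as inputs, as one does with messenger masses.

The form of Eqs. (2.1) and (2.2) is protected by an Abelian shaping symmetry. It contains a $\mathbb Z_2$ for each $a$, under which $\chi_a$, $N_a$ and $T_a$ are odd. It also contains independent phase rotations of $\bar\chi_a$, $\bar T_a$, $X_a$ and $U$, of which a large discrete subgroup suffices. The charges of the other fields and of the singlets follow from the terms shown.

The rotations of $\bar\chi_a$ tie each flavon to one messenger and forbid $\bar\chi_aA\chi_a$. The three $\mathbb Z_2$ factors make the couplings of $\chi_a$ diagonal. In $W_{10}$, the charge of each singlet is cancelled only by the bilinear shown, and the only pairs of opposite charge are those coupled to $A$. The Higgs-sector parity under which $A$ is odd forbids bare masses for these pairs. Finally, $\Delta(27)$ forbids $\Psi\Psi H$.

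### 2.2 Quarks and charged leptons

The superpotential is linear in $\bar\chi_a$ and $T_a$, whose $F$-terms give

$$
\chi_a=-\frac{\Psi\bar\phi_a}{M_a},\qquad \bar T_a=-\frac{(\chi_aC)_{10}}{M^T_a}. \tag{2.3}
$$

The remaining $\mathbf{10}$s appear quadratically. Eliminating them and using $A^T=-A$ leaves

$$
W_{10}^{\rm eff}=-\frac12\sum_am_a^2\,\bar T_a\Big(M^X_a+\frac{A^2}{M'_a}\Big)^{-1}\bar T_a+\frac{\bar T_1A^2\bar T_2}{M_R}-\frac{m_U}{M_U}\bar T_2A\bar T_3 . \tag{2.4}
$$

The coloured components of $(\chi_aC)_{10}$ contain $d^c_a\langle C\rangle$ and $Q_ah_d$. Its doublet components contain $L_a\langle C\rangle$ and $e^c_ah_d$. Equation (2.4) therefore contributes only to down quarks and charged leptons, as is familiar for such operators [15].

The last two terms vanish on doublets, so they act only on quarks. One is symmetric in the family indices and the other is antisymmetric. The first term is diagonal, with a quark-to-lepton ratio

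$$
\epsilon_a=\frac{M^X_aM'_a}{M^X_aM'_a+v_A^2}. \tag{2.5}
$$

Including $h_a\chi_a\chi_aH$, the diagonal coefficients are $y^e_a=\kappa y^u_a+k_a$ and $y^d_a=\kappa y^u_a+\epsilon_ak_a$. Here $y^u_a$, $k_a$ and $\epsilon_a$ are independent real numbers.

We work in the limit $\epsilon_1,\kappa\to0$, where $y^d_1=0$. The coloured part of $X_1$ is then much heavier than its doublet part, which is the DW mechanism applied to a messenger. No cancellation is involved. The limit is accurate to better than one per cent of $y_d$ once $|\epsilon_1|\lesssim0.01$ and $|\kappa|\ll y_b/y_t$.

### 2.3 Neutrino masses

In terms of $\Psi'_a=\Psi\bar\phi_a$, the neutrino terms of Eq. (2.1) split into three independent families. The $F$-term of $\Psi'^{\,\nu^c}_a$ sets the corresponding component of $\bar\chi_a$ to zero. That of $\chi_a^{\nu^c}$ then gives $\lambda_a\langle\bar C\rangle N_a\propto h_a\chi_a^Lh_u$. Substituting into $\frac12M^N_aN_a^2$ yields

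$$
W_\nu\propto\sum_a\frac{M^N_ah_a^2}{\lambda_a^2\langle\bar C\rangle^2M_a^2}\,\big[(L\bar\phi_a)h_u\big]^2 . \tag{2.6}
$$

The light neutrino matrix is thus a sum of the same three rank-one matrices, with real coefficients $\mu_a$.

### 2.4 The top quark and the mass matrices

Let $v_a$ be the prefactors in Eq. (1.1). The top Yukawa coupling requires $v_3/M_3$ of order one. Equation (2.3) then adds $|\Psi\bar\phi_3|^2/M_3^2$ to the Kähler potential. Canonical normalisation multiplies the third component of every flavon by

$$
c=\frac{M_3}{\sqrt{M_3^2+v_3^2}},\qquad\text{with}\quad y_t\simeq h_3(1-c^2). \tag{2.7}
$$

Such effects are well known [16]. This one is omitted from the fit in [1], but it is not small, so we keep it and count $c$ as a parameter. We neglect the analogous terms of order $v_{1,2}^2/M_{1,2}^2$ and the admixture of $\mathbf{10}$s in the light states. For $\tan\beta\approx5$ these can be kept below one per cent.

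We pass to the left-right convention by complex conjugation and absorb some signs into the fields and coefficients. With $\zeta=-\omega^2=e^{i\pi/3}$, the flavon directions become

$$
\varphi_1=(1,\zeta,c\zeta)^T,\qquad\varphi_2=(0,1,c\zeta)^T,\qquad\varphi_3=(0,0,1)^T, \tag{2.8}
$$

and the mass matrices are

$$
\begin{aligned}
Y^{u,e}&=\sum_ay^{u,e}_a\,\varphi_a\varphi_a^T,\qquad m^\nu=\sum_a\mu_a\,\varphi_a\varphi_a^T,\\
Y^d&=y^d_2\varphi_2\varphi_2^T+y^d_3\varphi_3\varphi_3^T+y^d_{12}(\varphi_1\varphi_2^T+\varphi_2\varphi_1^T)+y^d_{23}(\varphi_2\varphi_3^T-\varphi_3\varphi_2^T).
\end{aligned} \tag{2.9}
$$

The thirteen real coefficients and $c$ are the 14 parameters of the model.

## 3 Vacuum alignment in $\Delta(27)$

### 3.1 Group products

In the conventions of [1], we use only the contractions

$$
[x\bar y]_{0j}=\sum_ix_i\,\bar y^{\,i+j},\qquad [xx]_I^i=x_i^2,\qquad[xx]_S^i=2x_{i+1}x_{i+2}, \tag{3.1}
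$$

with indices taken modulo 3. Their coefficients are real, so they are compatible with our CP transformation.

### 3.2 The reference directions

We align $\sigma$ and $\bar\sigma$ with a superpotential of the type used in [1,17],

$$
W_\sigma=D\big(M\bar\sigma+\alpha[\sigma\sigma]_I+\beta[\sigma\sigma]_S\big)+\bar D\big(M'\sigma+\alpha'[\bar\sigma\bar\sigma]_I+\beta'[\bar\sigma\bar\sigma]_S\big), \tag{3.2}
$$

where $D$ and $\bar D$ are a triplet and an antitriplet of driving fields. A second copy, with its own driving fields and couplings, aligns $\rho$ and $\bar\rho$. These four flavons carry independent shaping charges, so none of them couples to $\Psi$.

Direct substitution shows that the $F$-terms of the driving fields are solved by

$$
\begin{aligned}
\sigma&=v_\sigma(0,0,1),&\bar\sigma&\propto(0,0,1),&v_\sigma^3&=-\frac{M^2M'}{\alpha^2\alpha'},\\
\rho&=v_\rho(1,\omega^2,\omega^2),&\bar\rho&\propto(1,\omega,\omega),&v_\rho^3&=-\frac{M^2M'}{(\alpha+2\beta\omega)^2(\alpha'+2\beta'\omega^2)} .
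\end{aligned} \tag{3.3}
$$

We take the real root for $v_\sigma$. The relative phases in $\rho$ do not depend on any coupling, so they are geometrical in the sense of [4]. The overall factor $v_\rho$ will drop out.

Both solutions are isolated. Eliminating the barred field turns the $F$-terms into a fixed-point equation $x=F(x)$. At the two solutions, $dF$ has the eigenvalue 4 and, respectively, the double eigenvalue

$$
\frac{4\beta\beta'}{\alpha\alpha'}\qquad\text{or}\qquad\frac{4(\alpha-\beta\omega)(\alpha'-\beta'\omega^2)}{(\alpha+2\beta\omega)(\alpha'+2\beta'\omega^2)} . \tag{3.4}
$$

For generic couplings none of these equals 1.

### 3.3 Driving the flavon VEVs and phases

Nine driving singlets, in the appropriate representations $1_{0j}$, now fix the $\bar\phi_a$:

$$
\begin{aligned}
W_\phi={}&Z_1\big([\sigma\bar\phi_1]_{02}-\Lambda\xi_1\big)+O_1[\rho\bar\phi_1]_{01}+O_2[\rho\bar\phi_1]_{02}\\
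+{}&Z_2\big([\sigma\bar\phi_2]_{01}-\Lambda\xi_2\big)+O_3[\sigma\bar\phi_2]_{02}+O_4[\rho\bar\phi_2]_{02}\\
+{}&Z_3\big([\sigma\bar\phi_3]_{00}-\Lambda\xi_3\big)+O_5[\sigma\bar\phi_3]_{01}+O_6[\sigma\bar\phi_3]_{02}.
\end{aligned} \tag{3.5}
$$

The $\xi_a$ are further singlets with real VEVs, so $v_a=\Lambda\xi_a/v_\sigma$ is real. Writing each flavon as $(p,q,r)$, the three lines give linear equations:

- For $\bar\phi_1$: $p=v_1$, $r+\omega^2(p+q)=0$ and $q+\omega^2(p+r)=0$. The unique solution is $v_1(1,\omega,\omega)$.
- For $\bar\phi_2$: $q=v_2$, $p=0$ and $q+\omega^2r=0$. The unique solution is $v_2(0,1,-\omega)$.
- For $\bar\phi_3$: $r=v_3$ and $p=q=0$.

This establishes Eq. (1.1), including the phases. There are 21 flavon components and 21 driving fields. Their Jacobian is block triangular with nonsingular blocks, so the driving fields vanish and all these fields are massive.

As usual, this is one of several degenerate supersymmetric vacua. Its CP conjugate, with $\omega\to\omega^2$, is another.

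## 4 GUT breaking and the strong CP angle

### 4.1 The Higgs sector

The Higgs fields are neutral under $\Delta(27)$ and the shaping symmetry, so we can use an existing GUT-breaking sector. Babu, Pati and Tavartkiladze [18], building on [19], break $SO(10)$ with one adjoint, two spinor pairs, two vectors and singlets. Their vacuum has the DW form and makes all colour triplets heavy. It leaves one light doublet pair, with $h_u$ entirely in $H$ and $h_d$ a mixture that includes $H$ and $C$ (their Eq. (6)).

These are properties 1 and 2 of Section 2.1. Property 3 is our assumption that this sector sits in a CP-conserving vacuum.

### 4.2 Vanishing of $\bar\theta$

Let $\Phi$ be the matrix whose columns are the $\langle\bar\phi_a\rangle$. The field $\Psi$ enters the superpotential only through $\Phi^T\Psi$, and no other complex VEV couples to a coloured field. The complete mass matrix of the quarks of a given charge, light and heavy, therefore factorises as

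$$
\mathcal M_{u,d}=\begin{pmatrix}\Phi&0\\0&1\end{pmatrix}\mathcal R_{u,d}\begin{pmatrix}\Phi^T&0\\0&1\end{pmatrix}, \tag{4.1}
$$

with $\mathcal R_{u,d}$ real. The coloured fermions of the Higgs and gauge sectors have real mass matrices by property 3. Hence

$$
\bar\theta=4\arg\det\Phi=4\arg(v_1v_2v_3)=0\pmod\pi . \tag{4.2}
$$

CP allows the bare angle to be $0$ or $\pi$, and one of these choices gives $\bar\theta=0$.

No expansion in $v_a/M_a$ was used, and neither was the limit of Section 2.2. The result follows because $\sigma$ makes $\Phi$ triangular with a real diagonal, while the CP-violating field $\rho$ affects only the entries below the diagonal.

With unbroken supersymmetry, loops renormalise only the Kähler potential, which cannot shift $\bar\theta$ [10]. Keeping $\bar\theta$ small at low energy requires a real $\mu$ term and CP-conserving, flavour-blind soft terms, as in [10]. It also requires Planck-suppressed operators to be small, which we do not analyse.

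## 5 Fit to data

All model values below are evaluated by hand from the displayed formulas. We give explicit points and do not minimise a $\chi^2$. Throughout, $c=0.89$.

### 5.1 Quarks

In units of $y^d_{12}$, and writing $y_2,y_3,f$ for $y_2^d,y_3^d,y^d_{23}$,

$$
Y^d=\begin{pmatrix}0&1&c\zeta\\1&y_2+2\zeta&B+f\\c\zeta&B-f&y_3+c^2\zeta^2(y_2+2)\end{pmatrix},\qquad B=c\,(\zeta y_2+i\sqrt3). \tag{5.1}
$$

The leading order shows why the CKM phase is determined. The zero in the corner gives $y_s/y_d=\cot^2\theta^q_{12}$ [20] and $|y_2+2\zeta|=2\cot2\theta^q_{12}$. Since $y_2$ and $f$ are real, the phases of $Y_{22}$ and $Y_{23}$ follow from their moduli. For $y_2>0$, define

$$
\sin\psi=\frac{\sqrt3}{2}\tan2\theta^q_{12},\qquad\sin\varpi=\frac{\sqrt3}{2}\,\frac{\theta^q_{13}}{\theta^q_{23}}\,\big(1+\sqrt3\cot\psi\big). \tag{5.2}
$$

Then $|\delta^q|=120^\circ-\psi-\varpi\approx74^\circ$ for $f<0$, and $|\delta^q|=60^\circ+\psi-\varpi\approx64^\circ$ for $f>0$. We call these Scenarios 1 and 2.

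Corrections from the third family and the up quarks amount to several degrees, so we include them. Block diagonalisation gives the light matrix $N$ and the left-handed $b$ direction $(\vartheta_1,\vartheta_2,1)$:

$$
N_{ij}=n^L_in^R_j\Big(Y_{ij}-\frac{Y_{i3}Y_{3j}}{Y_{33}}\Big),\qquad
\vartheta_i=\frac1{Y_{33}}\Big(Y_{i3}+\sum_{j=1,2}\frac{Y_{ij}Y^*_{3j}}{Y^*_{33}}\Big). \tag{5.3}
$$

Here $n_1^{L,R}=1$, $n^L_2=(1+|Y_{23}/Y_{33}|^2)^{-1/2}$ and $n^R_2=(1+|Y_{32}/Y_{33}|^2)^{-1/2}$. With $G=NN^\dagger$, the eigenvalues and the left-handed $s$ direction $(s,1)$ are given by

$$
\begin{gathered}
y_d^2+y_s^2={\rm tr}\,G,\qquad y_dy_s=|\det N|,\qquad y_b=\frac{|Y_{33}|}{n_2^Ln_2^R},\\
s=\tan\theta\;e^{i\arg G_{12}},\qquad\tan2\theta=\frac{2|G_{12}|}{G_{22}-G_{11}} .
\end{gathered} \tag{5.4}
$$

In the up sector let $t_u=y^u_1/y^u_2$ and $b_u=y^u_2/y^u_3$. Its 12, 23 and 13 rotations are $t_u\zeta$, $b_uc\zeta$ and $t_ub_uc\zeta$. Therefore

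$$
\begin{gathered}
\tan\theta^q_{12}=|s-t_u\zeta|,\qquad V_{cb}=\vartheta_2-b_uc\zeta,\qquad V_{ub}=\vartheta_1-t_u\zeta\,(V_{cb}+b_uc),\\
\delta^q=\arg\big[(s-t_u\zeta)V_{cb}/V_{ub}\big].
\end{gathered} \tag{5.5}
$$

The omitted terms have relative size of order $10^{-3}$ or less.

We set $t_u=-0.00198$ and $b_u=0.0028$ to match $y_u/y_c$ and the GUT-scale $y_c/y_t$. A 5% change in $b_u$ moves $\delta^q$ by $0.2^\circ$. Table 2 lists the other inputs and the intermediate values. As a check, these reproduce the exact identity $y_dy_sy_b=|y_3|$.

| | Scenario 1 | Scenario 2 |
|---|---|---|
| $(y_2,\ f,\ y_3)$ | $(3.25,\ -10.2,\ -245)$ | $(2.52,\ 8.8,\ 252)$ |
| $Y_{33}$ | $247.1\angle179.2^\circ$ | $250.2\angle0.7^\circ$ |
| $N_{11}$ | $0.0032\angle120.8^\circ$ | $0.0032\angle{-60.7^\circ}$ |
| $N_{12}$ | $1.0074\angle2.5^\circ$ | $1.0242\angle1.0^\circ$ |
| $N_{21}$ | $0.9714\angle{-1.2^\circ}$ | $0.9924\angle{-2.1^\circ}$ |
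| $N_{22}$ | $4.158\angle25.2^\circ$ | $4.222\angle23.7^\circ$ |
| $s$ | $0.2302\angle{-22.7^\circ}$ | $0.2307\angle{-22.7^\circ}$ |
| $Y_{33}\vartheta_1$ | $0.8827\angle63.2^\circ$ | $0.8626\angle61.3^\circ$ |
| $Y_{33}V_{cb}$ | $9.799\angle152.2^\circ$ | $9.948\angle16.6^\circ$ |
| $\delta^q$ from Eq. (5.5) | $+66.2^\circ$ | $-67.3^\circ$ |

*Table 2: Quark inputs and intermediate values, as modulus $\angle$ phase.*

The observed sign of $\delta^q$ places Scenario 1 in the vacuum of Eq. (1.1) and Scenario 2 in its CP conjugate. In each case this also fixes the sign of leptonic CP violation.

### 5.2 Leptons

Let $x=\mu_1/\mu_2$, $z=\mu_3/\mu_2$ and $\mathcal H=m^\nu m^{\nu\dagger}/\mu_2^2$. The eigenvalues $\ell_i$ of $\mathcal H$ solve $\ell^3-I_1\ell^2+I_2\ell-x^2z^2=0$. Summing the squared moduli of the entries of $m^\nu/\mu_2$, and of its cofactors, gives

$$
\begin{aligned}
I_1&=1-x+4x^2+2c^2(1+x+2x^2)+K^2-Kz+z^2,\\
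I_2&=P^2-Pxz+x^2\big[1+4c^2+3c^4-5c^2z+4z^2\big],
\end{aligned} \tag{5.6}
$$

where $K=c^2(1+x)$ and $P=z+c^2x$. We take

$$
x=0.211,\qquad z=0.388,\qquad\mu_2=26.54\ {\rm meV}. \tag{5.7}
$$

Then $I_1=3.7251$, $I_2=0.49050$ and $\ell_i=(0.01548,\ 0.12067,\ 3.5890)$.

For the charged leptons, $y^e_1/y^e_2=-0.00464$ and $y^e_2/y^e_3=-0.0620$ reproduce $y_e/y_\mu=0.00475$ and $y_\mu/y_\tau=0.0588$. Block diagonalisation gives the left-handed states

$$
e^\dagger\simeq(1,\ 0.00486\,\zeta,\ -0.00026),\qquad \tau\propto(0.00025\,\zeta,\ -0.0235-0.0503i,\ 1)^T, \tag{5.8}
$$

with the muon orthogonal to both. In this basis

$$
\frac{m^\nu}{\mu_2}=\begin{pmatrix}0.2099+0.0017i&0.0999+0.1958i&0.0788+0.1668i\\ \cdot&0.8107+0.2592i&0.2742+0.9831i\\ \cdot&\cdot&-0.2027+0.8172i\end{pmatrix}. \tag{5.9}
$$

The diagonal entries of $\mathcal H$ are $(0.12642,\ 1.8142,\ 1.7846)$, and their cofactors are $\mathcal C_\alpha=(0.3129,\ 0.0666,\ 0.1110)$. We also find ${\rm Im}(\mathcal H_{e\mu}\mathcal H_{\mu\tau}\mathcal H_{\tau e})=-0.02351$. The mixing follows from the standard exact identities

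$$
|U_{\alpha i}|^2=\frac{\ell_i(\mathcal H_{\alpha\alpha}-\ell_j-\ell_k)+\mathcal C_\alpha}{(\ell_i-\ell_j)(\ell_i-\ell_k)},\qquad
J=\frac{{\rm Im}(\mathcal H_{e\mu}\mathcal H_{\mu\tau}\mathcal H_{\tau e})}{(\ell_2-\ell_1)(\ell_3-\ell_1)(\ell_3-\ell_2)}, \tag{5.10}
$$

where $i,j,k$ are distinct. They give

$$
|U_{e3}|^2=0.02243,\quad|U_{e2}|^2=0.2926,\quad|U_{\mu3}|^2=0.4913,\quad|U_{\mu1}|^2=0.099,\quad J=-0.0180 . \tag{5.11}
$$

Hence $\sin\delta^l=-0.54$ and $\cos\delta^l=-0.84$ in Scenario 1. In Scenario 2 the sign of $J$ is reversed.

### 5.3 Results

Table 3 compares these values with the running parameters of [21] and with NuFit 7.0 [22] (normal ordering, ATM-IC23 variant), which includes JUNO.

The first five quark entries are essentially independent of scale. The GUT-scale $y_s/y_b$ is obtained from the ratios $y_\mu/y_s$ and $y_\tau/y_b$ of [21], for $\tan\beta=5$, $M_{\rm SUSY}=3$ TeV and zero threshold corrections. We absorb the overall running of $m^\nu$ into $\mu_2$. We neglect its flavour-dependent running, which is of order $y_t^2\ln(M_{\rm GUT}/M_{R3})/16\pi^2\lesssim1\%$, with $M_{R3}$ the heaviest right-handed neutrino mass.

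| Observable | Data | Scenario 1 | Scenario 2 |
|---|---|---|---|
| $\theta^q_{12}$ | $0.2270\pm0.0008$ | $0.2266\ (-0.5)$ | $0.2269\ (-0.1)$ |
| $\theta^q_{13}/\theta^q_{23}$ | $0.0882\pm0.0021$ | $0.0883\ (0.0)$ | $0.0887\ (0.2)$ |
| $\theta^q_{23}\,y_b/y_s$ | $2.234\pm0.038$ | $2.240\ (0.2)$ | $2.237\ (0.1)$ |
| $\delta^q/^\circ$ | $65.3\pm1.3$ | $66.2\ (0.7)$ | $67.3\ (1.5)$ |
| $y_s/y_d$ | $19.90\pm0.22$ | $19.40\ (-2.3)$ | $19.69\ (-0.9)$ |
| $y_s/y_b$ | $0.0178\pm0.0003$ | $0.0177\ (-0.3)$ | $0.0178\ (-0.1)$ |
| $\sin^2\theta^l_{12}$ | $0.3039^{+0.0054}_{-0.0055}$ | $0.299\ (-0.8)$ | same |
| $\sin^2\theta^l_{13}$ | $0.02240^{+0.00052}_{-0.00057}$ | $0.02243\ (0.1)$ | same |
| $\sin^2\theta^l_{23}$ | $0.480^{+0.076}_{-0.015}$ | $0.503\ (0.3)$ | same |
| $\delta^l/^\circ$ | $207^{+24}_{-38}$ | $213\ (0.2)$ | $147\ (-1.6)$ |
| $\Delta m^2_{21}/10^{-5}\,{\rm eV}^2$ | $7.451^{+0.071}_{-0.069}$ | $7.41\ (-0.6)$ | same |
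| $\Delta m^2_{31}/10^{-3}\,{\rm eV}^2$ | $2.514\pm0.015$ | $2.517\ (0.2)$ | same |

*Table 3: Model values, with pulls in parentheses. The other seven observables ($y_{u,c,t}$, $y_{e,\mu,\tau}$ and $y_b$) are matched directly.*

The squared pulls sum to about 7 in each scenario, for $19-14=5$ degrees of freedom. This figure is indicative, because it ignores correlations and the likelihoods of $\theta^l_{23}$ and $\delta^l$ are not Gaussian. The contractions in Eq. (3.5), the mixed terms in $Y^d$ and the signs of the coefficients are discrete choices made with the data in view. The independent tests therefore lie in future measurements.

The largest pull is that of $y_s/y_d$ in Scenario 1. Away from the limit of Section 2.2, this ratio changes by a fraction of about $y^d_1/y_d$, of size $0.4|\epsilon_1|$. A value $|\epsilon_1|\approx0.07$ would remove the pull, at the price of a fifteenth parameter.

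For the absolute neutrino masses, both points give

$$
(m_1,m_2,m_3)=(3.3,\ 9.2,\ 50.3)\ {\rm meV},\qquad\sum_i m_i=62.8\ {\rm meV},\qquad|m_{ee}|=5.6\ {\rm meV}. \tag{5.12}
$$

These differ clearly from the predictions of [1], which were $m_1\approx0.35$ meV, $|m_{ee}|\approx2.4$ meV and $\delta^l\approx275^\circ$–$280^\circ$.

## 6 Conclusion

We have built a $\Delta(27)\times SO(10)$ flavour sector in which one geometrical VEV is the source of all CP violation. It improves on [1] and its successors [2,3] in the following ways:

- No continuous phase appears in any mass matrix.
- The quark sector is predictive, with $\delta^q$ and $y_s/y_d$ as outputs.
- Fourteen real parameters describe nineteen observables at present precision, without threshold corrections.
- The strong CP angle vanishes in the supersymmetric limit.
- The flavon vacuum is shown to be isolated, and the effect of the top mixing on the alignments is included.

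Some matters are not improved. The GUT-breaking sector is taken from earlier work, and the singlet VEVs, and with them the mass hierarchies, are inputs. The value $c=0.89$ requires $h_3\approx2.5$, so the third-family messenger must lie close to the cutoff. Supersymmetry breaking, the $\mu$ term, Planck-scale corrections to $\bar\theta$, proton decay rates and leptogenesis remain to be studied.

The sharpest test is at DUNE and Hyper-Kamiokande. The two solutions require near-maximal atmospheric mixing together with $\delta^l$ close to $213^\circ$ or $147^\circ$.
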